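# A short proof of the Hessian formula for the unified discrete surface Ricci flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Guo, Zeng, Luo, Yau and Gu showed that in all eighteen schemes of discrete surface Ricci flow, the Jacobian of the angles of a triangle with respect to the conformal factors is symmetric. They also expressed its entries through the power centre. We give a short self-contained proof that treats all schemes and all three background geometries together. Increasing the factor $u_i$ amounts to moving the vertex $p_i$ with velocity $c_ip_i-o$, where the vector $o$ is the same for all three vertices. The velocities at the two ends of an edge therefore have equal normal components, and this equality is the symmetry.

## 1. The theorem

Let $\kappa=1,0,-1$ be the curvature of the background geometry $\mathbb S^2,\mathbb E^2,\mathbb H^2$. Put, respectively,

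$$
(C(x),S(x))=(\cos x,\sin x),\qquad (1,x),\qquad(\cosh x,\sinh x).
$$

Throughout, $\{i,j,k\}=\{1,2,3\}$. Fix real numbers $\varepsilon_i$ and $\eta_{ij}=\eta_{ji}$. For $u\in\mathbb R^3$ set

$$
c_i=\frac{1-\kappa\varepsilon_ie^{2u_i}}{1+\kappa\varepsilon_ie^{2u_i}},\qquad
s_i=\frac{2e^{u_i}}{1+\kappa\varepsilon_ie^{2u_i}} .
$$

The edge lengths of the unified scheme [Z, (3.3)] are given by

$$
\begin{aligned}
l_{ij}^2&=2\eta_{ij}e^{u_i+u_j}+\varepsilon_ie^{2u_i}+\varepsilon_je^{2u_j}&&(\kappa=0),\\
C(l_{ij})&=c_ic_j-\kappa\,\eta_{ij}s_is_j&&(\kappa=\pm1).
\end{aligned}\tag{1}
$$

We work on the open set of those $u$ for which these lengths are defined and are the sides of a nondegenerate triangle $p_1p_2p_3$. The angle at $p_i$ is $\theta_i$.

The schemes of [Z] have $\varepsilon_i=1$ (circle packings), $\varepsilon_i=0$ (Yamabe flow), $\varepsilon_i=-1$ (virtual radii), or a mixture of these. Their radii are defined by $e^{u_i}=\tanh(r_i/2)$ in $\mathbb H^2$ and $e^{u_i}=\tan(r_i/2)$ in $\mathbb S^2$. In that notation,

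$$
c_i=\cosh^{\varepsilon_i}r_i\ \text{ in }\mathbb H^2,\qquad c_i=\cos^{\varepsilon_i}r_i\ \text{ in }\mathbb S^2,\qquad c_i=1\ \text{ in }\mathbb E^2 .
$$

**Power centres.** For $\kappa=0$, the power centre is the point $O$ for which $|O-p_i|^2-\varepsilon_ie^{2u_i}$ does not depend on $i$. This condition consists of two independent linear equations, so $O$ exists and is unique.

For $\kappa=\pm1$, call a point $O$ a power centre if, for some $\rho>0$,

$$
C(d(O,p_i))=\rho\,c_i\qquad(i=1,2,3).\tag{2}
$$

The centre of the power circle of [Z] satisfies (2) with $\rho=C(R)$, where $R$ is its radius. Indeed, by Pythagoras' theorem, (2) then expresses the conditions that define this circle:

- for $\varepsilon_i=1$, it is orthogonal to the circle of radius $r_i$ about $p_i$;
- for $\varepsilon_i=0$, it passes through $p_i$;
- for $\varepsilon_i=-1$, the hemisphere over it passes through the point at height $r_i$ above $p_i$.

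On the sphere, the condition $\rho>0$ selects one of the circle's two antipodal centres.

**Theorem** ([Z], [G], [GT]).

**(a)** *For $i\ne j$,*

$$
\frac{\partial\theta_i}{\partial u_j}=\frac{\partial\theta_j}{\partial u_i}=:w_{ij}.
$$

**(b)** *Let $O$ be a power centre, and let $h$ be its signed distance from the line $p_ip_j$, positive on the side of the triangle. With $l=l_{ij}$,*

$$
w_{ij}=
\begin{cases}
\dfrac hl&\text{in }\mathbb E^2,\\[3mm]
\dfrac{\tanh h}{\sinh^2l}\sqrt{2c_ic_j\cosh l-c_i^2-c_j^2}&\text{in }\mathbb H^2,\\[3mm]
\dfrac{\tan h}{\sin^2l}\sqrt{c_i^2+c_j^2-2c_ic_j\cos l}&\text{in }\mathbb S^2,\text{ whenever }\tan h\text{ is defined}.
\end{cases}
$$

**(c)** *The diagonal entries are*

$$
\frac{\partial\theta_i}{\partial u_i}=-C(l_{ij})\,w_{ij}-C(l_{ik})\,w_{ik}.
$$

Parts (a) and (b) are formula (4.1) and Theorems 4.1 and 4.2 of [Z], with the sign convention for $h$ made explicit. Part (c) is [Z, (4.2)] for $\kappa=0$, and is due to [GT] for $\kappa=\pm1$.

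On a triangulated surface, the curvature $K_i$ is a constant minus the sum of the angles at vertex $i$. So for $i\neq j$, the derivative $\partial K_i/\partial u_j$ is minus the sum of $w_{ij}$ over the faces containing the edge $ij$. Hence (a) gives the Symmetry Lemma [Z, Lemma 3.13]:

$$
\frac{\partial K_i}{\partial u_j}=\frac{\partial K_j}{\partial u_i}.
$$

For any target curvature $\bar K$, the form $\sum_i(\bar K_i-K_i)\,du_i$ is therefore closed. Its local primitive is the discrete Ricci energy, and (b) and (c) describe the Hessian of this energy.

## 2. Earlier proofs and what is new

For individual schemes, the symmetry goes back to Colin de Verdière [CdV], Chow and Luo [CL], Luo [L], Guo [Guo], and Bobenko, Pinkall and Springborn [BPS]. The general Euclidean theorem is due to Glickenstein [G].

The paper [Z] gives three arguments.

1. The first writes the Jacobian as a product of four matrices and checks its symmetry by symbolic computation.
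2. The second solves for the radius of the power circle, finds a perfect square in the resulting expression for $\tanh^2h$, and compares it with a separately computed derivative. It is written out for hyperbolic triangles with all $\varepsilon_i=1$.
3. The third, following [BPS], constructs a generalized hyperbolic tetrahedron and applies Schläfli's formula. It obtains (a) from a volume expression for the energy, and does not give (b). We neither use nor reprove that volume expression.

The simplest earlier proof of the whole theorem that I know is the independent one of Glickenstein and Thomas [GT]. It extends [G], which in turn follows Thurston [T] and Marden and Rodin [MR]. They split each edge into two partial lengths and prove a criterion for the three perpendiculars to meet at a centre. They show that a vertex moves along the line through this centre, and find the angle variation from right triangles, distinguishing timelike and spacelike centres. Symmetry then follows after a change of variables. The diagonal entries come from a separate computation of the variation of area.

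**What is new here is the proof.** It keeps Thurston's picture of a vertex moving away from the centre. In the curved geometries, however, it replaces the centre by an *unnormalized* vector $o$, defined by three linear equations. With this scaling, and in the variables $u_i$, the velocity of a vertex is exactly $c_ip_i-o$, as one differentiation of (1) shows.

Parts (a) and (c) then follow at once, before any distance to the centre is considered. Part (b) is one orthogonal projection. The partial lengths, the concurrency criterion, the separate collinearity argument, the case distinction for the centre, the change of variables and the area computation all drop out. The derivative cosine law and Schläfli's formula are not used either.

Describing orthogonal circles by linear equations is standard in Möbius geometry; see [BL] for its use in this subject. For $\varepsilon\equiv0$, the vector $o$ is the dual vertex through which Izmestiev and Lam describe their Laplacian weights [IL, Lemma 2.2].

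## 3. Proof of the theorem

For $\kappa=0$ we work in $\mathbb R^2$ with its usual inner product. For $\kappa=\pm1$ we use the surface $\langle x,x\rangle=\kappa$ in $\mathbb R^3$, where

$$
\langle x,y\rangle=\kappa x_0y_0+x_1y_1+x_2y_2,
$$

taking $x_0>0$ if $\kappa=-1$. In these two cases $\langle p,q\rangle=\kappa\,C(d(p,q))$, and $p_1,p_2,p_3$ form a basis of $\mathbb R^3$.

Let $n_{ij}=n_{ji}$ be the inward unit normal of the side $p_ip_j$. It is orthogonal to $p_i-p_j$ if $\kappa=0$, and to both $p_i$ and $p_j$ if $\kappa=\pm1$. Let $t_{ij}$ be the unit tangent at $p_i$ pointing towards $p_j$, so that

$$
p_j=C(l_{ij})\,p_i+S(l_{ij})\,t_{ij}.\tag{3}
$$

### Step 1. The variation of an angle

This step is the standard fact that an angle decreases at the rate at which its sides turn inwards. Let the vertices move arbitrarily. Differentiate $\cos\theta_i=\langle t_{ij},t_{ik}\rangle$, using $t_{ik}=\cos\theta_i\,t_{ij}+\sin\theta_i\,n_{ij}$ and the same identity with $j,k$ exchanged. A unit vector is orthogonal to its derivative, so

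$$
\dot\theta_i=-\langle\dot t_{ij},n_{ij}\rangle-\langle\dot t_{ik},n_{ik}\rangle .
$$

Now differentiate (3) and pair with $n_{ij}$. The terms containing $\dot l_{ij}$ vanish, because $t_{ij}\perp n_{ij}$, and either $p_i\perp n_{ij}$ or $C\equiv1$. Solving for $\langle\dot t_{ij},n_{ij}\rangle$ gives

$$
\dot\theta_i=\sum_{j\ne i}\frac{\langle C(l_{ij})\,\dot p_i-\dot p_j,\ n_{ij}\rangle}{S(l_{ij})}.\tag{4}
$$

### Step 2. The velocity of a vertex

For $\kappa=0$, let $o$ be the power centre. For $\kappa=\pm1$, let $o\in\mathbb R^3$ be the unique vector with

$$
\langle o,p_i\rangle=\kappa c_i\qquad(i=1,2,3).
$$

In all cases put

$$
\boxed{\,v_i=c_ip_i-o\,}
$$

For $\kappa=\pm1$ we have $\langle v_i,p_i\rangle=0$, so $v_i$ is always a tangent vector at $p_i$.

*Claim: moving $p_i$ with velocity $v_i$ changes $l_{ij}$ at the rate $\partial l_{ij}/\partial u_i$.*

For $\kappa=\pm1$, the definitions give $dc_i/du_i=c_i^2-1$ and $ds_i/du_i=c_is_i$. Hence, by (1),

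$$
\frac{\partial\,C(l_{ij})}{\partial u_i}=c_i\,C(l_{ij})-c_j.\tag{5}
$$

The right side equals $\kappa\langle v_i,p_j\rangle$, which is the rate of change of $C(l_{ij})=\kappa\langle p_i,p_j\rangle$ under the motion. Since $C'(l_{ij})\ne0$, the claim follows.

For $\kappa=0$, formula (1) and the definition of the power centre give

$$
\frac{\partial\,l_{ij}^2}{\partial u_i}
=l_{ij}^2+\varepsilon_ie^{2u_i}-\varepsilon_je^{2u_j}
=|v_i-v_j|^2+|v_i|^2-|v_j|^2
=2\langle v_i,p_i-p_j\rangle .
$$

This is the rate of change of $|p_i-p_j|^2$ under the motion, so the claim holds here too.

The angles are smooth functions of the lengths. Their derivatives in a direction $\dot u$ can therefore be computed from the motion $\dot p_i=\dot u_i\,v_i$, $i=1,2,3$.

### Step 3. Symmetry

The difference $v_i-v_j=c_ip_i-c_jp_j$ is orthogonal to $n_{ij}$. Thus

$$
b_{ij}:=-\langle v_i,n_{ij}\rangle=-\langle v_j,n_{ij}\rangle
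$$

is symmetric in $i$ and $j$. Substituting $\dot p_i=\dot u_iv_i$ in (4) gives

$$
\dot\theta_i=\sum_{j\ne i}\frac{b_{ij}}{S(l_{ij})}\,\bigl(\dot u_j-C(l_{ij})\,\dot u_i\bigr).\tag{6}
$$

This proves (a) and (c), with $w_{ij}=b_{ij}/S(l_{ij})$.

### Step 4. The height of the power centre

Write $l,n,t,b$ for $l_{ij},n_{ij},t_{ij},b_{ij}$. If $\kappa=0$, then $b=\langle o-p_i,n\rangle=h$, which proves (b).

Let $\kappa=\pm1$, so that $b=\langle o,n\rangle$. By (2), the vectors $O$ and $\rho o$ have the same inner products with $p_1,p_2,p_3$, so $O=\rho o$. If $q$ is the foot of the perpendicular from $O$ to the line $p_ip_j$, then $O=C(h)\,q+S(h)\,n$. Therefore

$$
o=mq+bn,\qquad m=\frac{C(h)}{\rho}>0,\qquad b=m\,\frac{S(h)}{C(h)} .
$$

The vector $mq$ is the projection of $o$ onto the plane with orthogonal basis $p_i,t$. We have $\langle o,p_i\rangle=\kappa c_i$, and (3) gives $\langle o,t\rangle=\kappa\,(c_j-C(l)c_i)/S(l)$. The squared norm of the projection is thus

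$$
\kappa m^2=\kappa c_i^2+\frac{(c_j-C(l)c_i)^2}{S(l)^2}
=\frac{c_i^2+c_j^2-2c_ic_jC(l)}{S(l)^2},
$$

where we used $C^2+\kappa S^2=1$. Hence

$$
w_{ij}=\frac{b}{S(l)}=\frac{S(h)}{C(h)}\cdot\frac{\sqrt{\kappa\,\bigl(c_i^2+c_j^2-2c_ic_jC(l)\bigr)}}{S(l)^2},
$$

which is (b). $\qquad\blacksquare$

## 4. Two by-products

Nothing in this section is needed for the theorem.

### A formula without exceptional cases

A hyperbolic triangle need not have a power centre. For example, take $\varepsilon\equiv0$ and three vertices on a horocycle. The spherical formula in (b) reads $\infty\cdot0$ when $|h|=\pi/2$. The vector $o$, however, always exists, and Steps 1–3 give

$$
w_{ij}=\frac{\langle o,n_{ij}\rangle}{S(l_{ij})}\qquad(\kappa=\pm1)
$$

for every nondegenerate triangle and all real $\varepsilon_i,\eta_{ij}$.

### The argument is reversible

In the curved geometries, the only property of the lengths that we used was (5). This property is also necessary. Glickenstein and Thomas [GT, Theorem 4] classify length functions starting from axioms on partial lengths. The following statement assumes only the symmetry.

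**Proposition.** *Let $\kappa=\pm1$. Let $l_{ij}(u_i,u_j)$ be any smooth functions that form a nondegenerate triangle for every $u$ in a product of three open intervals. The matrix $(\partial\theta_i/\partial u_j)$ is symmetric everywhere if and only if there are smooth functions $c_i(u_i)$ satisfying (5) for all $i\ne j$.*

*Proof.* If (5) holds, Steps 1–3 apply unchanged.

Conversely, assume the symmetry. Let $v_i$ be the unique tangent vector at $p_i$ that changes $l_{ij}$ and $l_{ik}$ at the rates $\partial l_{ij}/\partial u_i$ and $\partial l_{ik}/\partial u_i$. By (4), the symmetry says that $\langle v_i,n_{ij}\rangle=\langle v_j,n_{ij}\rangle$.

Up to nonzero factors, the three normals are the basis dual to $p_1,p_2,p_3$. So there is a vector $o$ with $\langle o,n_{ij}\rangle=-\langle v_i,n_{ij}\rangle$ for all $i\ne j$. Then $v_i+o$ is orthogonal to $n_{ij}$ and $n_{ik}$, and hence equals $c_ip_i$ for some number $c_i$. Pairing with $p_i$ gives $\langle o,p_i\rangle=\kappa c_i$, and pairing with $p_j$ then gives (5).

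Since $C(l_{ij})^2\ne1$, the two equations (5) for the edge $ij$ determine $c_i$ as a smooth function of $(u_i,u_j)$. The edge $ik$ likewise determines it as a function of $(u_i,u_k)$. So $c_i$ depends on $u_i$ alone. $\qquad\blacksquare$

## References

Statement numbers refer to the arXiv versions.

[BL] A. I. Bobenko and C. O. R. Lutz, *Decorated discrete conformal equivalence in non-Euclidean geometries*, arXiv:2310.17529.

[BPS] A. I. Bobenko, U. Pinkall and B. Springborn, *Discrete conformal maps and ideal hyperbolic polyhedra*, Geom. Topol. 19 (2015), 2155–2215.

[CdV] Y. Colin de Verdière, *Un principe variationnel pour les empilements de cercles*, Invent. Math. 104 (1991), 655–669.

[CL] B. Chow and F. Luo, *Combinatorial Ricci flows on surfaces*, J. Differential Geom. 63 (2003), 97–129.

[G] D. Glickenstein, *Discrete conformal variations and scalar curvature on piecewise flat two- and three-dimensional manifolds*, J. Differential Geom. 87 (2011); arXiv:0906.1560.

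[GT] D. Glickenstein and J. Thomas, *Duality structures and discrete conformal variations of piecewise constant curvature surfaces*, Adv. Math. 320 (2017); arXiv:1407.7045.

[Guo] R. Guo, *Local rigidity of inversive distance circle packing*, Trans. Amer. Math. Soc. 363 (2011); arXiv:0903.1401.

[IL] I. Izmestiev and W. Y. Lam, *Discrete Laplacians – spherical and hyperbolic*, J. London Math. Soc., doi:10.1112/jlms.70235; arXiv:2408.04877.

[L] F. Luo, *Combinatorial Yamabe flow on surfaces*, Commun. Contemp. Math. 6 (2004); arXiv:math/0306167.

[MR] A. Marden and B. Rodin, *On Thurston's formulation and proof of Andreev's theorem*, in Computational Methods and Function Theory, Lecture Notes in Math. 1435, Springer, 1990.

[T] W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, Chapter 13.

[Z] M. Zhang, R. Guo, W. Zeng, F. Luo, S.-T. Yau and X. Gu, *The unified surface Ricci flow*, arXiv:1401.0401. Journal version: *The unified discrete surface Ricci flow*, Graphical Models 76 (2014), 321–339.
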